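\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the absorption theorem for \\
minimal AF equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Matui's absorption theorem:
enlarging a minimal AF equivalence relation on a Cantor set
by an AF relation on a closed thin subset
does not change its orbit equivalence class.
We unfold a Bratteli diagram so that a given thin set becomes a tree,
and obtain the orbit equivalence as a product of two explicit involutions.
The only structure theorem used is
the representation of AF relations by Bratteli diagrams.
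The proof also shows that two hypotheses of the original theorem
can be dropped:
the thin subset need not be \'etale, and neither need the extension.
\end{abstract}

\section{Introduction}

This paper concerns orbit equivalence of AF relations on Cantor sets.
Minimal actions of $\Z$, $\Z^2$ and $\Z^d$ on Cantor sets
were classified up to orbit equivalence
in \cite{GPS1}, \cite{GMPS1} and \cite{GMPS3}, respectively.
The last two classifications depend on absorption theorems,
which say that a minimal AF relation $R$ is orbit equivalent to
its enlargement by a suitable relation $Q$ on a small closed set $Y$.
Such theorems were proved, in increasing generality,
in \cite[Theorem 4.18]{GPS2}, \cite[Theorem 4.6]{GMPS2}
and \cite[Theorem 3.2]{M}.
Our purpose is to give a simple and self-contained proof of the last one,
which is due to Matui.
It is contained in Theorem \ref{absorption} below.

Matui places a sequence of copies of $Q$ inside $R$
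and splits the orbits of $R$ so that
each copy of $Q$ is reduced to a copy of $R|Y$.
The split relation is built by an induction with eight conditions,
after which its minimality and its invariant measures have to be examined.
The shift of the copies is then extended to the whole space
by \cite[Lemma 4.15]{GPS2},
an extension theorem for isomorphisms
between restrictions to thin \'etale sets.
The realization of \'etale sets by subdiagrams
\cite[Theorem 3.11]{GPS2} is used throughout.
Melleray \cite{Me} gave a dynamical proof of a closely related theorem
and indicated how Matui's follows from it.
He develops a theory of thin \'etale sets for ample groups
and proves a version of the extension theorem by a back-and-forth argument,
before splitting and shifting.

We keep the idea of shifting infinitely many copies,
which is common to \cite{GMPS2}, \cite{M} and \cite{Me}
and is called the Hilbert--Bratteli hotel in \cite{P}.
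However, we index the copies by $\Z$,
with $R|Y$ on the negative side and $Q$ on the positive side.
The shift is then a homeomorphism of one closed thin set $W$ onto itself.
This allows us to split the orbits \emph{completely} along $W$,
so that no two points of $W$ remain equivalent,
and there is no relation left on $W$ for the extension to respect.
The split relation has an explicit Bratteli diagram
in which $W$ is a tree (Lemma \ref{unfold}),
and any homeomorphism of $W$ can be extended
just by exchanging paths of length at most two in a telescoping of it.
Thus we need neither the extension theorem nor a back-and-forth argument,
we never look at the invariant measures of the split relation,
and we use no theory of \'etale subsets.
The sources of the individual ingredients are given where they occur.

\bigskip

Our terminology is that of \cite{GPS2} and \cite{M}.
All underlying spaces are compact, metrizable and totally disconnected.
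For an equivalence relation $R$ on $X$ and $A\subset X$,
we write $R[x]$ for the orbit of $x$,
$R[A]$ for the union of the orbits meeting $A$,
and $R|A$ for $R\cap(A\times A)$.
We call $R$ minimal if all its orbits are dense.
The equivalence relation generated by $R$ and $S$ is written $R\vee S$.
When $R$ is \'etale (\cite[Definition 2.1]{GPS2}),
a closed set $Y$ is said to be $R$-\'etale
if $R|Y$ is \'etale in the topology inherited from $R$,
and $R$-thin if it is null for all $R$-invariant probability measures.

\begin{df}[{\cite[Definition 3.7, 4.1]{GPS2}}]
An AF relation is an \'etale equivalence relation
which is the union of an increasing sequence of compact open subrelations.
A relation is affable
if some homeomorphism carries it, as a set, onto an AF relation.
\end{df}

A standard Bratteli diagram $(V,E)$ is given by
non-empty finite sets of vertices $V_0=\{v_0\},V_1,V_2,\dots$
and of edges $E_1,E_2,\dots$,
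with surjective source and range maps
$s:E_n\to V_{n-1}$ and $r:E_n\to V_n$.
We write $E(v,w)$ for the set of paths from $v$ to $w$.
Let $X$ be the space of infinite paths $x=(x_1,x_2,\dots)$ from $v_0$,
with the product topology.
The relations
\[
R_n=\{(x,x')\in X\times X\mid x_k=x'_k\text{ for all }k>n\}
\]
are compact and \'etale in the product topology,
and their union $AF(V,E)$ is an AF relation
in the inductive limit topology.
A probability measure is invariant for it exactly when
any two paths from $v_0$ to the same vertex
define cylinder sets of equal measure.
Telescoping the diagram to a subsequence of its levels
changes neither $X$ nor $AF(V,E)$.
The one theorem that we quote is \cite[Theorem 3.9]{GPS2}:
\emph{every AF relation on a compact, metrizable and totally disconnected
space is isomorphic to $AF(V,E)$
for some standard Bratteli diagram $(V,E)$.}

For $x\in X$ and $0\leq m<n$, put $x(m,n]=(x_{m+1},\dots,x_n)$.
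Let $W\subset X$ be closed.
A path of the form $y(m,n]$ with $y\in W$ is called a \emph{$W$-word},
and a \emph{$W$-prefix} if $m=0$.
A non-empty subpath of a $W$-word is a $W$-word,
and every $W$-word is a suffix of a $W$-prefix
(a path counts as a suffix of itself).
An edge which is not a $W$-word is called \emph{$W$-free}.
Let $N_W(w)$ be the number of $W$-prefixes with range $w$.

Thinness and minimality will be used only through the next lemma.
It is a variant of \cite[Lemma 4.12]{GPS2} and \cite[Lemma 2.2]{M},
and the proof is the usual compactness argument (cf.\ \cite{GW}).

\begin{lem}\label{room}
Let $R$ be a minimal AF relation on a Cantor set $X$,
let $W\subset X$ be closed and $R$-thin,
and let $c_1,c_2,\dots$ be positive integers.
Then $R$ can be represented by a standard Bratteli diagram $(V,E)$
in which, for all $n\geq1$, any $v\in V_{n-1}$ and $w\in V_n$ are joined by
at least $N_W(w)+c_n$ edges that are $W$-free.
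\end{lem}
\begin{proof}
Start with any diagram $(V,E)$ for $R$.
At most $N_W(w)$ paths in $E(v,w)$ are $W$-words.
So the lemma follows by telescoping,
once we show that for each vertex $v$ and each $c>0$ the inequality
\[
\lvert E(v,w)\rvert\geq2N_W(w)+c
\]
holds for all $w\in V_n$ when $n$ is large.

Suppose that it fails at some $w_n\in V_n$ for infinitely many $n$.
For these $n$, let $\mu_n$ be the uniform probability measure
on the $R_n$-orbit of an infinite path through $w_n$.
This orbit has $d_n=\lvert E(v_0,w_n)\rvert$ points.
All $R$-orbits are infinite,
so for each $M$ the increasing open sets
$\{x\mid\lvert R_n[x]\rvert\geq M\}$ cover $X$.
By compactness, $d_n\to\infty$.
Let $\mu$ be a weak$^*$ limit of a subsequence of $(\mu_n)$.
It is $R$-invariant, because $\mu_n$ is $R_n$-invariant.

Let $U$ be the cylinder set of a path from $v_0$ to $v$,
and let $O_k$ be the union of the cylinder sets
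of the $W$-prefixes of length $k$.
For fixed $k$ and large $n$,
\[
\mu_n(U)=\frac{\lvert E(v,w_n)\rvert}{d_n}
<\frac{2N_W(w_n)+c}{d_n}
\leq2\mu_n(O_k)+\frac{c}{d_n}.
\]
Hence $\mu(U)\leq2\mu(O_k)$.
The sets $O_k$ decrease to the thin set $W$,
so $\mu(U)=0$ and therefore $\mu(R[U])=0$.
This is impossible, since $R[U]=X$ by minimality.
\end{proof}

\section{A splitting theorem}

Throughout this section,
$R$ is a minimal AF relation on a Cantor set $X$
and $W\subset X$ is a closed $R$-thin subset.
The following theorem takes over the roles of both
\cite[Theorem 2.1]{M} and \cite[Lemma 4.15]{GPS2}
in the proof of the absorption theorem.

\begin{thm}\label{split}
There is an equivalence relation $R'\subset R$ on $X$
with the following properties.
\begin{enumerate}
\item $R=R'\vee(R|W)$.
\item Every homeomorphism $f:W\to W$ extends to
a homeomorphism $h:X\to X$ such that $h\times h(R')=R'$.
\end{enumerate}
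\end{thm}

We stress that $f$ is not required to preserve $R|W$.

We define $R'$ by writing down a Bratteli diagram for it.
Its vertices are the states of an automaton
which reads a path and tries to follow it by a $W$-prefix.
The use of spare edges to encode prefixes, by the map $\rho$ below,
is taken from \cite[Section 2]{M}.
The rule of falling back on the longest suffix that still matches
is borrowed from string matching \cite{AC}.

\begin{lem}\label{unfold}
The space $X$ can be identified with the infinite path space of
a standard Bratteli diagram $(V',E')$ so that the following hold.
\begin{enumerate}
\item Any two vertices on consecutive levels of $(V',E')$
are joined by an edge.
\item Two paths in $W$ passing through the same vertex of $V'_n$
have the same first $n$ edges.
\item The relation $R'=AF(V',E')$ satisfies $R=R'\vee(R|W)$.
\end{enumerate}
\end{lem}
\begin{proof}
Represent $R$ by a diagram $(V,E)$ as in Lemma \ref{room}, with $c_n=1$.
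Regard its vertices as paths of length zero, and put
\[
V'_n=V_n\sqcup\{\text{$W$-prefixes of length $n$}\}
\quad(n\geq1),\qquad V'_0=\{v_0\}.
\]
We call the elements of these sets states.
Exactly $N_W(w)+1$ states have range $w$.
So there is a map $\rho$ from $W$-free edges to states which,
for all $v\in V_{n-1}$ and $w\in V_n$,
sends the $W$-free edges from $v$ to $w$
\emph{onto} the states with range $w$.
For each $W$-word $u$, fix a $W$-prefix $\sigma(u)$ having $u$ as a suffix.

Given $a\in V'_{n-1}$ and $e\in E_n$ with $r(a)=s(e)$,
define a state $a*e\in V'_n$ with range $r(e)$ by
\[
a*e=\begin{cases}
\rho(e)&\text{if $e$ is $W$-free,}\\
\sigma(u)&\text{otherwise,}
\end{cases}
\]
where $u$ is the longest suffix of the path $ae$ which is a $W$-word.
Let $E'_n$ be the set of these pairs $(a,e)$,
regarded as edges from $a$ to $a*e$.
The choice of $\rho$ gives (1);
in particular $(V',E')$ is a standard Bratteli diagram.

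For $x\in X$, put $\lambda_0(x)=v_0$ and
$\lambda_n(x)=\lambda_{n-1}(x)*x_n$.
The map $x\mapsto((\lambda_{n-1}(x),x_n))_n$ is a homeomorphism
from $X$ onto the infinite path space of $(V',E')$,
whose inverse forgets the states.
Under this identification,
\begin{equation}\label{tail}
R'=\bigcup_n\{(x,x')\in R_n\mid\lambda_n(x)=\lambda_n(x')\}\subset R.
\end{equation}
We claim that
\begin{equation}\label{follow}
x(m,n]\text{ is a $W$-word}
\ \Longrightarrow\
\lambda_n(x)\text{ is a $W$-prefix with suffix }x(m,n].
\end{equation}
Indeed, $x_n$ is then not $W$-free,
and $x(m,n]$ is a suffix of $\lambda_{n-1}(x)x_n$,
trivially if $n=m+1$ and by induction on $n$ otherwise.
Hence it is a suffix of the word $u$
in the definition of $\lambda_{n-1}(x)*x_n$,
and so of $\sigma(u)=\lambda_n(x)$.
Taking $m=0$ in \eqref{follow},
we get $\lambda_n(y)=y(0,n]$ for all $y\in W$, which proves (2).

For (3), it remains to show that
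each $(x,x')\in R_m$ lies in $R'\vee(R|W)$.
There are two cases.

Suppose first that $x(m,n]$ is not a $W$-word for some $n>m$,
and take the least such $n$.
Then $x(m,n]$ is a suffix of both
$\lambda_{n-1}(x)x_n$ and $\lambda_{n-1}(x')x'_n$,
trivially if $n=m+1$ and by \eqref{follow} otherwise.
A suffix of either path which is a $W$-word
must be shorter than $x(m,n]$.
Thus the two paths have the same last edge
and the same $W$-words as suffixes.
It follows that $\lambda_n(x)=\lambda_n(x')$,
and $(x,x')\in R'$ by \eqref{tail}.

Suppose next that $x(m,n]$ is a $W$-word for every $n>m$.
By \eqref{follow}, $\lambda_n(x)$ is a $W$-prefix of the form
$p_n\,x(m,n]$, where $p_n$ is a path of length $m$ from $v_0$.
Some path $p$ equals $p_n$ for infinitely many $n$.
Since $W$ is closed, $y=(p,x_{m+1},x_{m+2},\dots)$ belongs to $W$.
For any $n$ with $p_n=p$ we have $\lambda_n(x)=y(0,n]=\lambda_n(y)$,
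so $(x,y)\in R'$.
In the same way $(x',y')\in R'$ for some $y'\in W$.
As $(y,y')\in R|W$, this proves (3).
\end{proof}

By condition (2), $W$ meets each $R'$-orbit at most once.
For such sets, the extension property is known:
it is a special case of \cite[Lemma 4.15]{GPS2},
and it is the main tool of Melleray and Robert \cite[Theorem 3.11]{MR}.
In our situation it has the following direct proof,
which is a bare form of the interleaving of even and odd levels
used to compare Bratteli diagrams in \cite{GPS2}.

\begin{proof}[Proof of Theorem \ref{split}]
Take $(V',E')$ and $R'$ from Lemma \ref{unfold}.
Only (2) has to be proved.
From now on, edges and segments $y(m,n]$ refer to $(V',E')$.

Telescoping preserves the conditions of Lemma \ref{unfold}.
Since $f$ and $f^{-1}$ are uniformly continuous,
we may therefore assume that, for $y\in W$ and $n\geq2$,
\begin{equation}\label{modulus}
\begin{split}
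&y(0,n]\text{ determines }f(y)(0,n-1],\\
&f(y)(0,n]\text{ determines }y(0,n-1].
\end{split}
\end{equation}
Choose one edge between each pair of vertices on consecutive levels.
For $y\in W$, let $\psi(y)\in X$ be the path made of chosen edges
which passes through the vertices of $y$ at the even levels
and through those of $f(y)$ at the odd levels.

Let $n\geq2$ be even and let $y\in W$ pass through $w\in V'_n$.
The segments
\[
y(n-2,n]\qquad\text{and}\qquad\psi(y)(n-2,n]
\]
have the same source and the same range $w$.
Both depend only on $w$.
Indeed, $w$ determines $y(0,n]$ by Lemma \ref{unfold} (2),
and hence the vertex of $f(y)$ at level $n-1$ by \eqref{modulus}.
For each such $w$, exchange these two segments (which may coincide),
and fix all other paths from level $n-2$ to level $n$.
Segments belonging to different $w$ are distinct,
so we obtain an involution which preserves sources and ranges.
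Applying these involutions simultaneously
to the blocks $(0,2],(2,4],\dots$ of an infinite path
defines a continuous involution $\alpha$ of $X$.
It acts on each block separately, so it preserves $R'$,
and $\alpha(y)=\psi(y)$ for all $y\in W$.

Now do the same with $f(y)$ in place of $y$
and the blocks $(0,1],(1,3],(3,5],\dots$,
using the second line of \eqref{modulus}.
(On the first block we exchange the first edges of $f(y)$ and $\psi(y)$,
which again depend only on their common range.)
This gives a continuous involution $\beta$ of $X$
which preserves $R'$ and satisfies $\beta(f(y))=\psi(y)$ for all $y\in W$.
Then $h=\beta\circ\alpha$ preserves $R'$ and extends $f$.
\end{proof}

\section{An absorption theorem}

To apply Theorem \ref{split},
we need copies of given relations inside $R$.
They are supplied by the following form of \cite[Lemma 3.1]{M}.

\begin{lem}\label{copy}
Let $R$ be a minimal AF relation on a Cantor set $X$,
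let $Y\subset X$ be closed and $R$-thin,
and let $P$ be an AF relation on a space $Z$.
Then there is a continuous injection $\pi:Z\to X$
with the following properties.
\begin{enumerate}
\item $\pi\times\pi$ is a homeomorphism from $P$ onto $R|\pi(Z)$.
\item $\pi(Z)$ is $R$-thin and disjoint from $R[Y]$.
\end{enumerate}
\end{lem}
\begin{proof}
Represent $P=\bigcup P_n$ by a standard Bratteli diagram
with edge sets $G_n$.
Represent $R$ by a diagram $(V,E)$ as in Lemma \ref{room},
applied to $Y$ with $c_n=2\lvert G_n\rvert$.
For each $n\geq1$, choose a vertex $v_n\in V_n$ and an injection $\iota_n$
from $G_n$ into the set of $Y$-free edges from $v_{n-1}$ to $v_n$.
Put
\[
\pi(z)=(\iota_1(z_1),\iota_2(z_2),\dots).
\]
Then $\pi$ is a continuous injection,
and $\pi\times\pi$ maps $P_n$ homeomorphically onto $R_n|\pi(Z)$.
These sets form open covers of $P$ and of $R|\pi(Z)$, which gives (1).

Every edge of $\pi(z)$ is $Y$-free, so $\pi(z)\notin R[Y]$.
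There are at least $2^n\lvert G_1\rvert\cdots\lvert G_n\rvert$ paths
of length $n$ through $v_0,v_1,\dots,v_n$.
An $R$-invariant probability measure $\mu$
gives equal mass to their cylinder sets,
and at most $\lvert G_1\rvert\cdots\lvert G_n\rvert$ of these
suffice to cover $\pi(Z)$.
Hence $\mu(\pi(Z))\leq2^{-n}$ for every $n$.
\end{proof}

We can now prove the absorption theorem.
The statement of \cite[Theorem 3.2]{M} has the same conclusions,
under the further assumptions that $Y$ is $R$-\'etale
and that $Q$ is an \'etale extension of $R|Y$,
i.e.\ that the inclusion $R|Y\to Q$ is continuous.

\begin{thm}\label{absorption}
Let $R$ be a minimal AF relation on a Cantor set $X$,
let $Y\subset X$ be closed and $R$-thin,
and let $Q$ be an AF relation on $Y$ which contains $R|Y$.
Then there is a homeomorphism $h:X\to X$ with the following properties.
\begin{enumerate}
\item $h\times h(R\vee Q)=R$.
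\item $h(Y)$ is closed, $R$-\'etale and $R$-thin.
\item $h|Y\times h|Y$ is a homeomorphism from $Q$ onto $R|h(Y)$.
\end{enumerate}
Consequently $R\vee Q$ is affable.
\end{thm}
\begin{proof}
We may assume that $Y$ is not empty.
Let $Z$ be the one-point compactification, by a point $\infty$, of
\[
(X\times\{-1,-2,\dots\})\sqcup(Y\times\{1,2,\dots\}).
\]
Write $R=\bigcup R_n$ and $Q=\bigcup Q_n$
as increasing unions of compact open subrelations.
Let $P_n$ be the disjoint union of
a copy of $R_n$ on $X\times\{-k\}$ and a copy of $Q_n$ on $Y\times\{k\}$
for each $k=1,\dots,n$,
and of the trivial relation on the remaining clopen part of $Z$.
Each $P_n$ is a compact \'etale relation which is open in $P_{n+1}$.
So $P=\bigcup P_n$ is an AF relation in the inductive limit topology.
Its restriction to $X\times\{-k\}$ is $R$
and its restriction to $Y\times\{k\}$ is $Q$, with their given topologies.
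Let $\pi:Z\to X$ be as in Lemma \ref{copy}.

For $y\in Y$, put $y^{(0)}=y$ and $y^{(k)}=\pi(y,k)$ for $k\neq0$.
The set
\[
W=\{y^{(k)}\mid y\in Y,\ k\in\Z\}\cup\{\pi(\infty)\}
\]
is the disjoint union of $Y$ and a closed subset of $\pi(Z)$.
Hence it is closed and $R$-thin,
and $(y,k)\mapsto y^{(k)}$ identifies it with
the one-point compactification of $Y\times\Z$.
Let $f$ be the homeomorphism of $W$
which sends $y^{(k)}$ to $y^{(k+1)}$ and fixes $\pi(\infty)$.

In $R|W$, the point $\pi(\infty)$ is equivalent only to itself,
points with different superscripts are inequivalent, and
\[
(y^{(k)},z^{(k)})\in R\iff
\begin{cases}
(y,z)\in R|Y&\text{if }k\leq0,\\
(y,z)\in Q&\text{if }k\geq1.
\end{cases}
\]
Since $Q$ contains $R|Y$,
the relation $(R|W)\cup Q$ has the same description,
with the two cases replaced by $k\leq-1$ and $k\geq0$.
Therefore
\[
f\times f\bigl((R|W)\cup Q\bigr)=R|W.
\]
Apply Theorem \ref{split} to $W$,
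and extend $f$ to a homeomorphism $h$ of $X$ which preserves $R'$.
Then
\[
h\times h(R\vee Q)
=h\times h\bigl(R'\vee((R|W)\cup Q)\bigr)
=R'\vee(R|W)=R,
\]
which is (1).
As $h(y)=\pi(y,1)$ for $y\in Y$,
assertion (3) follows from Lemma \ref{copy} (1).
Finally, $h(Y)$ is a closed subset of the thin set $\pi(Z)$,
and it is $R$-\'etale by (3), because $Q$ is \'etale.
This proves (2).
\end{proof}

\begin{thebibliography}{GMPS3}

\bibitem[AC]{AC}
A. V. Aho and M. J. Corasick,
\textit{Efficient string matching: an aid to bibliographic search},
Comm. ACM 18 (1975), 333--340.

\bibitem[GMPS1]{GMPS1}
T. Giordano, H. Matui, I. F. Putnam and C. F. Skau,
\textit{Orbit equivalence for Cantor minimal $\Z^2$-systems},
J. Amer. Math. Soc. 21 (2008), 863--892.

\bibitem[GMPS2]{GMPS2}
T. Giordano, H. Matui, I. F. Putnam and C. F. Skau,
\textit{The absorption theorem for affable equivalence relations},
Ergodic Theory Dynam. Systems 28 (2008), 1509--1531.

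\bibitem[GMPS3]{GMPS3}
T. Giordano, H. Matui, I. F. Putnam and C. F. Skau,
\textit{Orbit equivalence for Cantor minimal $\Z^d$-systems},
Invent. Math. 179 (2010), 119--158.

\bibitem[GPS1]{GPS1}
T. Giordano, I. F. Putnam and C. F. Skau,
\textit{Topological orbit equivalence and $C^*$-crossed products},
J. Reine Angew. Math. 469 (1995), 51--111.

\bibitem[GPS2]{GPS2}
T. Giordano, I. F. Putnam and C. F. Skau,
\textit{Affable equivalence relations and orbit structure of
Cantor dynamical systems},
Ergodic Theory Dynam. Systems 24 (2004), 441--475.

\bibitem[GW]{GW}
E. Glasner and B. Weiss,
\textit{Weak orbit equivalence of Cantor minimal systems},
Internat. J. Math. 6 (1995), 559--579.

\bibitem[M]{M}
H. Matui,
\textit{An absorption theorem for minimal AF equivalence relations
on Cantor sets},
J. Math. Soc. Japan 60 (2008), 1171--1185.

\bibitem[Me]{Me}
J. Melleray,
\textit{A dynamical proof of Matui's absorption theorem},
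arXiv:2501.17263.

\bibitem[MR]{MR}
J. Melleray and S. Robert,
\textit{From invariant measures to orbit equivalence,
via locally finite groups},
Ann. H. Lebesgue 6 (2023), 259--295;
corrigendum in the appendix of \cite{Me}.

\bibitem[P]{P}
I. F. Putnam,
\textit{Cantor Minimal Systems},
University Lecture Series 70, Amer. Math. Soc., Providence, RI, 2018.

\end{thebibliography}

\end{document}
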